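# Individual Representation for Voter Interval Preferences: A Short Proof with Optimal Constants

Claude

*Autonomous unpublished manuscript*

**Abstract.** Individual representation (IR) asks that every member of a large and cohesive group of voters approve a proportional number of committee members. Brill, Israel, Micha, and Peters showed that this demand has no non-trivial approximation in general, whereas a $(2,4)$-approximation can be computed in polynomial time for voter interval preferences. In this paper, we give a short proof of the latter result: it suffices to let $\lfloor k/2\rfloor$ equally spaced voters pick two candidates each, where $k$ is the committee size. The proof improves the guarantee to $(2,1)$, and we show that neither constant can be lowered.

## 1 Introduction

We study elections in which $n$ voters use approval ballots to choose a committee of $k$ candidates. Proportionality axioms for such elections, like extended justified representation (Aziz et al., 2017a), regard a group of $\ell\cdot n/k$ voters who agree on $\ell$ candidates as entitled to $\ell$ representatives. They typically consider this claim settled once *some* member of the group has that many representatives. *Individual representation* (IR), introduced by Brill et al. (2025), extends the claim to *every* member.

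For general preferences, IR cannot be guaranteed even approximately. The main positive result of Brill et al. (2025, Section 4) concerns the *voter interval* domain of Elkind and Lackner (2015). On this domain, one can efficiently compute a committee providing $(2,4)$-IR, meaning that a voter entitled to $f$ representatives receives at least $f/2-2$. Their algorithm first computes, for each voter, a set of candidates witnessing her entitlement. It then sweeps over the voters once in each direction and adds candidates whenever a voter has too few. The difficulty is to show that at most $k$ seats are used. This takes two lemmas, each proved by a nested induction with a case distinction. We are not aware of any other proof.

In this paper, we hand out the seats in advance, so that the size bound is immediate. We appoint $\lfloor k/2\rfloor$ equally spaced voters as *delegates*. Among the unelected candidates she approves, each delegate picks one whose support reaches farthest to the left and one whose support reaches farthest to the right. The analysis takes a few lines and needs no induction, and the algorithm never computes an entitlement. Every voter entitled to $f$ representatives receives at least $\lfloor f/2\rfloor$, which implies the guarantee of Brill et al. and is optimal for every $f$. In Appendix A, we show that delegates also give a short analysis of the original algorithm, once a detail of its pseudocode is corrected.

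The ingredients of our argument have precedents. Reserving half of the seats for each direction is an idea of Brill et al. (2025). Aziz et al. (2017b) let equally spaced voters choose candidates in order to obtain locally stable committees for single-crossing rankings. Related constructions yield core stability on interval domains (Pierczyński and Skowron, 2022; Avramidis et al., 2026). Choosing the interval that reaches farthest is the standard greedy step for covering a line. Finally, arguing from a single unelected candidate follows the approach behind the axiom EJR+ of Brill and Peters (2023).

## 2 Preliminaries

For integers $a\le b$, we write $[a,b]=\{a,\dots,b\}$. We also write $[b]=[1,b]$ and $[0]=\emptyset$. An *election* $(A,k)$ has voters $N=[n]$, a set $C$ of $m$ candidates, an approval set $A_i\subseteq C$ for each $i\in N$, and a committee size $k\in[m]$. A *committee* is a set of $k$ candidates. The *supporters* of $S\subseteq C$ are $N(S)=\{i\in N: S\subseteq A_i\}$, and we abbreviate $N(\{c\})$ to $N(c)$. The *entitlement* of voter $i$ is

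$$f_i=\max\{\,|S| : S\subseteq A_i \text{ and } |N(S)|\ge |S|\cdot n/k\,\}.$$

We call a set $S$ attaining this maximum a *witness* for $i$.

**Definition 1 ($(\alpha,\beta)$-IR).** Let $\alpha\ge1$ and $\beta\ge0$. A committee $W$ provides *$(\alpha,\beta)$-IR* if $\alpha\cdot|W\cap A_i|+\beta\ge f_i$ for all $i\in N$.

**Definition 2 (Voter Interval).** An election satisfies *voter interval (VI)* if the voters can be ordered so that the supporters of each candidate are consecutive.

Given a VI election, such an order can be found in polynomial time (Elkind and Lackner, 2015). This is the only external result we use. From now on, we number the voters according to this order.

## 3 Individual Representation via Delegates

### 3.1 The Algorithm

For $t\in[\lfloor k/2\rfloor]$, the $t$-th *delegate* is the voter

$$d_t=\lceil 2tn/k\rceil .$$

The same voter may serve as a delegate for several indices $t$. Every interval of voters contains its share of the delegates, rounded down.

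**Observation 1.** *For every interval $I\subseteq N$, there are at least $\lfloor |I|\cdot k/(2n)\rfloor$ indices $t$ with $d_t\in I$.*

*Proof.* We have $d_t\in[a,b]$ if and only if $\frac{(a-1)k}{2n}<t\le\frac{bk}{2n}$. This range lies within $(0,k/2]$, and a half-open real interval of length $x$ contains at least $\lfloor x\rfloor$ integers. ∎

> **Algorithm 1: $(2,1)$-IR for VI elections**
>
> 1. Set $W\gets\emptyset$.
> 2. For $t=1,\dots,\lfloor k/2\rfloor$, let $B=A_{d_t}\setminus W$. If $B\neq\emptyset$:
>    - choose $x_t\in B$ with $\min N(x_t)$ as small as possible;
>    - choose $y_t\in B$ with $\max N(y_t)$ as large as possible (possibly $y_t=x_t$);
>    - set $W\gets W\cup\{x_t,y_t\}$.
> 3. Add arbitrary candidates until $|W|=k$, and return $W$.

**Theorem 2.** *For every VI election, Algorithm 1 computes in polynomial time a committee $W$ with $|W\cap A_i|\ge\lfloor f_i/2\rfloor$ for all $i\in N$. In particular, $W$ provides $(2,1)$-IR, and hence $(2,4)$-IR.*

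*Proof.* The loop has $\lfloor k/2\rfloor$ iterations, each of which scans the candidates and selects at most two. Thus, the algorithm returns a committee $W$ in polynomial time.

Fix a voter $i$ and a witness $S$ for $i$. If $S\subseteq W$, then $|W\cap A_i|\ge f_i$. Otherwise, take $c\in S\setminus W$. The interval $N(c)\supseteq N(S)$ contains $i$ and has at least $f_i\cdot n/k$ voters. By Observation 1, at least $\lfloor f_i/2\rfloor$ iterations $t$ satisfy $d_t\in N(c)$.

In each such iteration we have $c\in B$, because $c$ is never selected. Therefore,

$$\min N(x_t)\le\min N(c)\le i\le\max N(c)\le\max N(y_t).$$

Both $N(x_t)$ and $N(y_t)$ are intervals containing $d_t$. Hence, $i$ approves $x_t$ if $i\le d_t$, and she approves $y_t$ if $i\ge d_t$. Each of these iterations thus adds a new member of $A_i$ to $W$. ∎

### 3.2 A Matching Lower Bound

Next, we show that the bound $\lfloor f_i/2\rfloor$ cannot be raised for any value of $f_i$. We place two copies of the VI lower-bound profile of Brill et al. (2025) side by side. For $f=1$, the result is their six-voter instance without semi-strong justified representation.

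**Proposition 3.** *For every integer $f\ge1$, there is a VI election in which $f_i=f$ for all voters, but every committee $W$ leaves some voter $i$ with $|W\cap A_i|\le\lfloor f/2\rfloor$.*

*Proof.* Let $k=2f+1$ and $n=2k$, and let $C$ consist of four disjoint sets $X_1,Y_1,X_2,Y_2$ of size $f$. Split the voters into two blocks of $k$ consecutive voters. In block $j$, the first voter approves $X_j$, the last voter approves $Y_j$, and all others approve $X_j\cup Y_j$. This election satisfies VI.

Each of the four sets, like each single candidate, has exactly $2f=f\cdot n/k$ supporters. Hence $f_i=f$ for all $i$. The four voters at the ends of the blocks have disjoint approval sets, so one of them approves at most $\lfloor(2f+1)/4\rfloor=\lfloor f/2\rfloor$ members of $W$. ∎

Together, the two results determine which constant guarantees are attainable.

**Corollary 4.** *Fix $\alpha\ge1$ and $\beta\ge0$. Every VI election admits an $(\alpha,\beta)$-IR committee if and only if $\alpha\ge2$ and $\beta\ge1$.*

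*Proof.* Sufficiency follows from Theorem 2. Conversely, Proposition 3 forces $\alpha\lfloor f/2\rfloor+\beta\ge f$ for all $f\ge1$. Taking $f=1$ gives $\beta\ge1$, and letting $f\to\infty$ gives $\alpha\ge2$. ∎

## 4 Discussion

Assigning the seats to equally spaced delegates gives a short proof that IR can be approximated on the voter interval domain, and it identifies $(2,1)$ as the best constant guarantee. Since the delegates depend on the voter order, Algorithm 1 is tailored to this domain. It would be interesting to know whether some natural rule, defined on all profiles, achieves the same guarantee on VI elections while also providing extended justified representation.

## Appendix A: The Two-Round Algorithm

Brill et al. (2025) state their theorem for a specific algorithm. Theorem 2 does not depend on that algorithm, but for completeness we analyze it as well.

Fix a witness $S_i^*$ for each voter $i$. The set $N(S_i^*)$ is an intersection of intervals and thus an interval. Split it into $N_{<i}=\{j\in N(S_i^*):j<i\}$ and $N_{\ge i}=\{j\in N(S_i^*):j\ge i\}$, and let

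$$\ell_i=\lfloor |N_{<i}|\cdot k/(2n)\rfloor,\qquad r_i=\lfloor |N_{\ge i}|\cdot k/(2n)\rfloor .$$

> **Algorithm 2: The two-round algorithm of Brill et al.**
>
> 1. Set $R\gets\emptyset$ and $L\gets\emptyset$.
> 2. For $i=1,\dots,n$: while $|R\cap A_i|<r_i$ and $S_i^*\not\subseteq R$, add a member of $S_i^*\setminus R$ to $R$.
> 3. For $i=n,\dots,1$: while $|L\cap A_i|<\ell_i$ and $S_i^*\not\subseteq R\cup L$, add a member of $S_i^*\setminus(R\cup L)$ to $L$.
> 4. Extend $R\cup L$ arbitrarily to a committee $W$, and return $W$.

As in the verbal description by Brill et al., the second round never reuses a candidate from the first. We also let a voter stop once her witness is exhausted. Example 1 below explains why we depart from their pseudocode in this situation.

**Proposition 5.** *For every VI election, Algorithm 2 computes a $(2,4)$-IR committee in polynomial time.*

*Proof.* We charge the members of $R$, as they are added, to distinct indices $t\in[\lfloor k/2\rfloor]$ such that $d_t$ approves the candidate charged to $t$. Suppose voter $i$ is about to add $c$. A candidate already charged to an index $t$ with $d_t\in N_{\ge i}$ is approved by $d_t\ge i$ and by the voter $i'\le i$ who added it, and hence by $i$. So at most $|R\cap A_i|<r_i$ of these indices are taken, and by Observation 1 one of them is free. Its delegate lies in $N(S_i^*)$ and therefore approves $c$, so we can charge $c$ to it. This shows $|R|\le\lfloor k/2\rfloor$. The same argument with $d_t<i\le i'$ shows $|L|\le\lfloor k/2\rfloor$.

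If $S_i^*\subseteq W$, then $|W\cap A_i|\ge f_i$. Otherwise, voter $i$ reached both of her targets. Since $R$ and $L$ are disjoint, we get $|W\cap A_i|\ge r_i+\ell_i\ge f_i/2-2$.

Finally, $f_i$ is the maximum of $\min\{|\bigcap_{j\in I}A_j|,\lfloor|I|\cdot k/n\rfloor\}$ over the $O(n^2)$ intervals $I$ containing $i$. Any $f_i$ candidates approved by all voters of a maximizing interval form a witness, so witnesses can be found in polynomial time. ∎

The pseudocode in the arXiv version of Brill et al. (their Algorithm 1) always has a voter select exactly as many members of $S_i^*$ as she lacks, with as few repetitions as possible. This is undefined if $S_i^*$ is too small. Even where it is defined, it may put a candidate into both $R$ and $L$, and the guarantee can then fail.

**Example 1.** Let $n=k=42$. There are four candidates approved by nobody and the following five disjoint sets of candidates.

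| Set | $P$ | $T$ | $U$ | $Q$ | $\{z\}$ |
|---|---|---|---|---|---|
| Size | 16 | 12 | 4 | 16 | 1 |
| Supporters of each member | $[1,16]$ | $[9,24]$ | $[9,42]$ | $[18,33]$ | $[34,42]$ |

As witnesses, take $P$ for voters $1$ to $16$, $T\cup U$ for voter $17$, $Q$ for voters $18$ to $33$, and $U\cup\{z\}$ for the rest. The pseudocode permits the following run.

- In the first round, voter $1$ takes eight members of $P$, voter $17$ takes $U$, and voter $18$ takes four members of $Q$.
- In the second round, voter $42$ takes $z$ and reuses three members of $U$. Then voter $33$ takes four new members of $Q$, voter $17$ takes one member of $T$, and voter $16$ takes three new members of $P$.

The remaining seats can be filled without using $T$. Voter $17$ then approves five committee members, although $f_{17}=16>2\cdot5+4$.
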